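\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}[section]
\newenvironment{claimproof}{\noindent\emph{Proof of the claim.}}{\hfill$\diamond$\medskip}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}

\begin{document}

\title{Nowhere-zero $3$-flows in graphs with distant $5$-edge-cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tutte's $3$-flow conjecture is equivalent to its restriction to
$5$-edge-connected graphs, and it is known for graphs with no $5$-edge-cut.
We prove it for $5$-edge-connected graphs whose $5$-edge-cuts are far apart,
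in the sense that no edge-cut of size from $6$ to $31$ shares edges with two
of them. The number of $5$-edge-cuts is arbitrary, no cut size is excluded,
and the graph need not have three edge-disjoint spanning trees. A stronger
form for $4$-edge-connected graphs contains both the odd-$7$-edge-connectivity
theorem of Lov\'asz, Thomassen, Wu, and Zhang and the theorem of Li and Li on
graphs with no edge-cut of size from $6$ to $40$. We also prove a related case
of the $\Z_3$-connectivity conjecture of Jaeger, Linial, Payan, and Tarsi.
Both conjectures remain open in general.
\end{abstract}

\section{Introduction}

All graphs here are finite. Parallel edges are allowed and loops are not. A
nowhere-zero $3$-flow is an orientation together with edge values in $\{1,2\}$
for which inflow equals outflow at each vertex. The \emph{imbalance} of a
vertex $v$ in an orientation is $d^+(v)-d^-(v)$. A \emph{$\Z_3$-boundary} of
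$G$ is a map $\beta:V(G)\to\Z_3$ whose values sum to zero, and a
\emph{$\beta$-orientation} is an orientation in which each vertex $v$ has
imbalance $\beta(v)$ modulo $3$. For $\beta=0$ this is a \emph{modulo
$3$-orientation}, which exists exactly when $G$ has a nowhere-zero $3$-flow
(see \cite{LTWZ}). A graph is \emph{$\Z_3$-connected} if it has a
$\beta$-orientation for every $\Z_3$-boundary $\beta$. An \emph{edge-cut} of a
connected graph always means a minimal disconnecting set of edges, and a
\emph{$k$-cut} is an edge-cut with $k$ edges. Two edge-cuts \emph{meet} if
they have an edge in common.

Our subject is the following conjecture, whose planar case is the dual of
Gr\"otzsch's theorem.

\begin{conjecture}[Tutte's $3$-flow conjecture]\label{conj:tutte}
A nowhere-zero $3$-flow exists in every $4$-edge-connected graph.
\end{conjecture}

Kochol \cite{Kochol} reduced the conjecture to $5$-edge-connected graphs, and
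Jaeger, Linial, Payan, and Tarsi \cite{JLPT} conjectured that these graphs are
even $\Z_3$-connected. Building on the work of Thomassen \cite{Thomassen},
Lov\'asz, Thomassen, Wu, and Zhang showed that the whole difficulty lies in
the $5$-cuts.

\begin{theorem}[Lov\'asz--Thomassen--Wu--Zhang \cite{LTWZ}]\label{thm:ltwz}
A $4$-edge-connected graph with no $5$-cut has a nowhere-zero $3$-flow, and a
$6$-edge-connected graph is $\Z_3$-connected.
\end{theorem}

Several later results admit $5$-cuts, either by limiting their number or by
requiring the other cuts to be large. Chen and Ning \cite{ChenNing} treated
$5$-edge-connected graphs with at most five $5$-cuts. Han, Lai, and Li
\cite{HLL} treated $5$-edge-connected, essentially $23$-edge-connected graphs.
Li and Li \cite{LiLi} proved Conjecture~\ref{conj:tutte} for graphs with no
edge-cut of size from $6$ to $40$, and lowered $40$ to $20$ in an appendix.
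Jafari \cite{Jafari} has since proved that three edge-disjoint spanning trees
imply $\Z_3$-connectivity, and that an $n$-vertex graph with $n\ge5$ and at
least $3n-6$ edges has a nontrivial $\Z_3$-connected subgraph. None of these
statements applies to a large simple $5$-edge-connected graph that is
$6$-regular apart from fourteen or more vertices of degree $5$, however far
from one another those vertices are.

We show that there may be any number of $5$-cuts, with no cut size excluded,
provided that the $5$-cuts are far apart.

\begin{theorem}\label{thm:distant}
Let $G$ be a $5$-edge-connected graph in which no edge-cut of size from $6$ to
$31$ meets two distinct $5$-cuts. Then $G$ has a nowhere-zero $3$-flow.
\end{theorem}

Measuring distance by small edge-cuts is dual to measuring it by short cycles.
Theorem~\ref{thm:distant} is thus in the spirit of Havel's problem on
$3$-coloring planar graphs with distant triangles, solved by Dvo\v r\'ak,
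Kr\'al', and Thomas \cite{DKT}, but it requires no embedding.

We prove a stronger statement, in which $4$-cuts are allowed and a small
edge-cut may meet many $5$-cuts. Call an edge \emph{ordinary} if it lies in no
$5$-cut.

\begin{theorem}\label{thm:main}
Let $G$ be a $4$-edge-connected graph such that
\begin{enumerate}[(i)]
\item no $4$-cut has exactly one edge in common with a $5$-cut;
\item every edge-cut of size from $6$ to $31$ that meets two distinct $5$-cuts
contains at least six ordinary edges.
\end{enumerate}
Then $G$ has a nowhere-zero $3$-flow.
\end{theorem}

Theorem~\ref{thm:distant} is a special case, and so is the first part of
Theorem~\ref{thm:ltwz}. A $4$-cut and a $5$-cut with exactly one common edge
have a $7$-cut as their symmetric difference. Hence Theorem~\ref{thm:main}
also contains the theorem of Li and Li, with $31$ in place of $40$. It does not
recover their constant $20$ for that special case.

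Our next result allows an arbitrary boundary $\beta$. A $5$-cut is
\emph{neutral} if $\beta$ sums to zero on each of its sides.

\begin{theorem}\label{thm:boundary}
Let $\beta$ be a $\Z_3$-boundary of a $5$-edge-connected graph $G$. Suppose
that every edge-cut of size at least $6$ that meets two distinct neutral
$5$-cuts contains at least six edges lying in no neutral $5$-cut. Then $G$ has
a $\beta$-orientation.

In particular, $G$ is $\Z_3$-connected if every edge-cut of size at least $6$
that meets two distinct $5$-cuts contains at least six ordinary edges.
\end{theorem}

Both proofs remove many vertices of degree $5$ at once. At each of them we
orient three edges alike and replace the other two by a single edge. We then
apply a flow extension theorem to what remains. In Theorem~\ref{thm:main} a
large edge-cut may consist entirely of edges at vertices of degree $5$, so a
careless choice of pairs can disconnect the graph. The following technical
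theorem makes all the choices together.

\begin{theorem}[Selection Theorem]\label{thm:selection}
Let $H$ be a graph and let $N_1,\ldots,N_t$ be $5$-element subsets of $V(H)$.
Let some vertices be designated \emph{exempt}, where each exempt vertex either
lies in no $N_i$, or has degree $5$ and lies in $N_i$ for exactly one $i$. Call
a nonempty set $A\subsetneq V(H)$ \emph{relevant} if neither $A$ nor its
complement consists of a single exempt vertex, and let $d_H(A)$ be the number
of edges leaving $A$. Suppose that every relevant set $A$ satisfies
\begin{equation}\label{eq:fractional}
 d_H(A)+\frac15\sum_{i=1}^t\min\{|N_i\cap A|,\,|N_i\setminus A|\}\ge6 .
\end{equation}
Then one can add to $H$, for each $i$, one edge joining two vertices of $N_i$,
so that at least six edges leave every relevant set.
\end{theorem}

Section~\ref{sec:prelim} recalls the extension theorems that we use.
Section~\ref{sec:main} deduces Theorem~\ref{thm:main} from the Selection
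Theorem, which is proved in Section~\ref{sec:selection}.
Section~\ref{sec:boundary} proves Theorem~\ref{thm:boundary}, and
Section~\ref{sec:remarks} describes what is left open.

\section{Preliminaries}\label{sec:prelim}

For $X\subseteq V(G)$, let $\delta(X)$ be the set of edges with exactly one end
in $X$, let $d(X)=|\delta(X)|$, and let $\beta(X)=\sum_{v\in X}\beta(v)$. We
call $d(X)$ the degree of $X$. A \emph{$k$-vertex} is a vertex of degree $k$.
The graph $G/X$ arises by identifying the vertices of $X$ and discarding loops.
A \emph{preorientation} at $z$ orients the edges incident with $z$. It is
\emph{valid} for $\beta$ if the imbalance at $z$ is $\beta(z)$ modulo $3$.

\subsection{Extension theorems}

Given a boundary $\beta$, call a vertex set $A$ \emph{tame} if
\[
 d(A)\ge6,\qquad\text{or}\quad d(A)=5\text{ and }\beta(A)\ne0,
 \qquad\text{or}\quad d(A)=4\text{ and }\beta(A)=0 .
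\]
This is the condition $d(A)\ge4+|\tau(A)|$ of \cite{LTWZ}, written out.

\begin{theorem}[Lov\'asz--Thomassen--Wu--Zhang \cite{LTWZ}]\label{thm:ext}
Let $\beta$ be a $\Z_3$-boundary of $G$ and let $z\in V(G)$. Suppose that every
nonempty proper subset of $V(G)\setminus\{z\}$ is tame, and that
\[
 d(z)\le5,\qquad\text{or}\quad d(z)=6\text{ and }\beta(z)\ne0,
 \qquad\text{or}\quad d(z)=7\text{ and }\beta(z)=0 .
\]
Then every valid preorientation at $z$ extends to a $\beta$-orientation of $G$.
\end{theorem}

The remaining cases with $d(z)\le7$ were analyzed by \'Arnad\'ottir,
Dvo\v r\'ak, Lidick\'y, Moore, Smith-Roberge, and \v S\'amal.

\begin{theorem}[\'Arnad\'ottir et al.\ \cite{ADLMSS}]\label{thm:seven}
Let $\beta$ be a $\Z_3$-boundary of a connected graph $G$ and let $d(z)\le7$.
Suppose that every nonempty proper subset of $V(G)\setminus\{z\}$ is tame, and
that some valid preorientation at $z$ does not extend to a $\beta$-orientation.
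Then $V(G)\setminus\{z\}$ has a partition into at least two parts, all of
degree $4$ except for at most one of degree $5$.
\end{theorem}

To obtain this formulation, take a partition of $V(G)\setminus\{z\}$ with the
fewest parts such that the preorientation still fails to extend when each part
is identified to a vertex. In the language of \cite{ADLMSS}, the quotient is a
non-trivial flow-critical tame canvas. It is proved there that in such a canvas
all vertices other than $z$ have degree at most $d(z)-2$, and that for $d(z)=7$
exactly one of them has degree different from $4$.

\subsection{Cuts and contractions}

We use the following elementary facts about a connected graph $G$ without
further comment.

Every set $\delta(Y)$ is a disjoint union of edge-cuts. So if $G$ is
$k$-edge-connected and $0<d(Y)<2k$, then $\delta(Y)$ is an edge-cut, and both
of its sides induce connected subgraphs. If $G-X$ is connected and
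$Y\subseteq X$, then each edge-cut contained in $\delta(Y)$ has the form
$\delta(B)$ with $B\subseteq X$.

If $G[X]$ is connected, then each edge-cut of $G/X$ is an edge-cut of $G$.
Give the contracted vertex the boundary value $\beta(X)$. Then the hypotheses
of Theorems \ref{thm:main} and \ref{thm:boundary} pass from $G$ to $G/X$.

A $\beta$-orientation of $G/X$ induces a valid preorientation at the contracted
vertex $z$ of $G/(V(G)\setminus X)$. If this preorientation extends, the two
orientations combine to a $\beta$-orientation of $G$. It always extends when
$X$ consists of two vertices joined by at least two edges. Hence a
counterexample to either theorem with the fewest vertices is simple.

\section{Proof of Theorem \ref{thm:main} from the Selection Theorem}
\label{sec:main}

Let $G$ be a counterexample with the fewest vertices. Then $G$ is simple, and
it has a $5$-cut by Theorem~\ref{thm:ltwz}. By (i), no $4$-vertex is adjacent
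to a $5$-vertex.

Consider the sets $X\subsetneq V(G)$ with $|X|\ge2$ for which either
$d(X)\in\{4,5,7\}$, or $d(X)=6$ and some edge of $\delta(X)$ is incident with a
$5$-vertex. One side of any $5$-cut is such a set. Fix an inclusion-minimal
such set $X$. Both $G[X]$ and $G-X$ are connected, and minimality gives the
following.

\begin{claim}\label{cl:minimal}
If $Y\subsetneq X$ and $|Y|\ge2$, then either $d(Y)\ge8$, or $d(Y)=6$ and no
edge of $\delta(Y)$ is incident with a $5$-vertex.
\end{claim}

We have $|X|\ge3$. Otherwise $X$ consists of two adjacent vertices with degree
sum at most $9$. Their degrees are $4,5$ or $4,4$, and in either case some
$4$-vertex is adjacent to a $5$-vertex. Let $T$ be the set of $5$-vertices in
$X$, and put $U=X\setminus T$.

\begin{claim}\label{cl:T}
The set $T$ is independent. At most one vertex of $T$ is incident with
$\delta(X)$. If there is one, then $d(X)\in\{6,7\}$ and this vertex is incident
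with at most $d(X)-5$ edges of $\delta(X)$.
\end{claim}

\begin{claimproof}
We first show that the following cannot occur:
\begin{quote}
$(*)$\quad $v\in T$, $Y\subsetneq X$, and $\delta(Y)$ is the symmetric
difference of $\delta(v)$ and a $5$-cut having exactly one edge in common with
$\delta(v)$.
\end{quote}
In this situation $\delta(Y)$ has eight edges, none of them ordinary, and it
meets two $5$-cuts. By (ii) it is not an edge-cut. So it is the disjoint union
of two $4$-cuts $\delta(B_1)$ and $\delta(B_2)$ with $B_1,B_2\subseteq X$.
Neither is contained in the edge-cut $\delta(v)$, so each contains at least one
of the four edges of $\delta(Y)\cap\delta(v)$. We may assume $B_1\ne X$. By
Claim~\ref{cl:minimal}, $B_1$ is a single $4$-vertex. It is adjacent to $v$, a
contradiction.

Two adjacent vertices of $T$ would form a set $Y$ as in $(*)$, so $T$ is
independent.

Now let $v\in T$ be incident with $j\ge1$ edges of $\delta(X)$, and put
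$Y=X\setminus\{v\}$. Since $G[X]$ is connected, $\delta(Y)$ contains an edge at
$v$. Claim~\ref{cl:minimal} gives $d(X)+5-2j=d(Y)\ge8$. Thus $d(X)\ge5$. If
$d(X)=5$, then $j=1$ and $(*)$ occurs. Hence either $d(X)=6$ and $j=1$, or
$d(X)=7$ and $j\le2$. If there were two such vertices, then $\delta(X)$ would
meet two $5$-cuts and have at most five ordinary edges, contrary to (ii).
\end{claimproof}

Define an edge set $E^*$ as follows. If some $v^*\in T$ is incident with
$\delta(X)$, let $E^*=\delta(v^*)$. If there is no such vertex and $d(X)=6$,
let $E^*$ consist of one edge of $\delta(X)$ whose end outside $X$ is a
$5$-vertex. Otherwise let $E^*=\varnothing$. Let $T_0$ be the set of vertices
of $T$ not incident with $\delta(X)$.

Let $G_1=G/(V(G)\setminus X)$, with contracted vertex $z$. Let $H$ be the graph
on $U\cup\{z\}$ obtained from $G_1$ by deleting the edges of $E^*$ and the
vertices of $T$. By Claim~\ref{cl:T}, one of the following holds:
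\begin{equation}\label{eq:root}
 d_H(z)\in\{4,5\};\qquad d_H(z)=6\text{ and }d(X)=7;\qquad d_H(z)=d(X)=7 .
\end{equation}
For $v\in T_0$, the neighborhood $N_v$ of $v$ is a $5$-element subset of $U$.
Declare exempt the vertex $z$, the $4$-vertices of $G$ in $U$, and those
$6$-vertices of $G$ in $U$ that have degree $5$ in $H$. Vertices of the first
two kinds lie in no $N_v$, and each vertex of the third kind lies in at most
one. So this choice is permitted in Theorem~\ref{thm:selection}.

\begin{claim}\label{cl:fractional}
Every relevant set $A$ satisfies \eqref{eq:fractional}.
\end{claim}

\begin{claimproof}
Passing to the complement, we may assume $z\notin A$, so that $A\subsetneq U$.
Let $A^*$ consist of $A$ and the vertices of $T$ with at least three neighbors
in $A$. Each vertex of $T$ is incident with at most two edges of $\delta(A^*)$.
For $v\in T_0$ the exact number is $\min\{|N_v\cap A|,|N_v\setminus A|\}$. Give
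weight $\omega(e)=1$ to the edges of $H$, weight $1/5$ to the edges at $T_0$,
and weight $0$ to the edges of $E^*$. The left side of \eqref{eq:fractional} is
then $\omega(\delta(A^*))$.

Let $\delta(B)$ be an edge-cut contained in $\delta(A^*)$, where
$B\subseteq X$. If $B=X$ or $B$ is a single exempt vertex, then
$\omega(\delta(B))\ge4$. We show that $\omega(\delta(B))\ge6$ in all other
cases. The set $B$ is not a single vertex of $T$, so $d(B)\ge6$ by
Claim~\ref{cl:minimal}.

Assign each edge of weight less than $1$ to its end in $T$, or, if it has none,
to its end outside $X$. In both cases that end is a $5$-vertex. Each $5$-vertex
receives at most two edges of $\delta(B)$, and at most one if $|B|=1$.

If no vertex receives an edge of $\delta(B)$, then
$\omega(\delta(B))=d(B)\ge6$. Suppose that exactly one vertex does. If
$|B|\ge2$, then $d(B)\ge8$ by Claim~\ref{cl:minimal}. If $|B|=1$, then
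$d(B)\ge7$, because the vertex in $B$ is not exempt. Either way, $\delta(B)$
has at least six edges of weight $1$. Finally, suppose that at least two
vertices receive edges. Then $\delta(B)$ meets two $5$-cuts, so by (ii) it has
six ordinary edges or at least $32$ edges. Ordinary edges have weight $1$, and
at most two edges of $\delta(B)$ have weight $0$. Since $(32-2)/5=6$, we again
get $\omega(\delta(B))\ge6$.

If $\delta(A^*)$ is itself an edge-cut, this applies with $B=A^*$, which is
neither $X$ nor a single exempt vertex. Otherwise $\delta(A^*)$ contains two
disjoint edge-cuts and has weight at least $8$.
\end{claimproof}

By the Selection Theorem we can add an edge $a_vb_v$ with $a_v,b_v\in N_v$ for
each $v\in T_0$, so that every relevant set has degree at least $6$ in the
resulting graph $H'$.

By the minimality of $G$, the graph $G/X$ has a modulo $3$-orientation. It
induces a valid preorientation at $z$ in $G_1$. For each $v\in T_0$, direct the
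three edges at $v$ other than $va_v$ and $vb_v$ away from $v$. If $v^*$ exists,
at least three of its edges are not preoriented, and we orient them so that the
imbalance at $v^*$ is divisible by $3$. Let $R$ consist of $E^*$ and the edges
just oriented at the vertices of $T_0$. Every edge of $R$ now has a direction.

For $u\in V(H')$, let $-\beta(u)$ be the imbalance of $R$ at $u$ modulo $3$.
The imbalance of $R$ at each vertex of $T$ is divisible by $3$, so $\beta$ is a
$\Z_3$-boundary of $H'$. The preorientation of the edges of $H'$ at $z$ is
valid for $\beta$.

We check the hypotheses of Theorem~\ref{thm:ext} for $H'$. A nonempty proper
subset of $U$ is either relevant, and hence tame, or a single exempt vertex
$u$. If $u$ is a $4$-vertex of $G$, it has lost no edge, so it has degree $4$
and $\beta(u)=0$. Otherwise $u$ is a $6$-vertex of $G$ with exactly one edge
outside $H$. If that edge is in $R$, then $u$ has degree $5$ in $H'$ and
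$\beta(u)=\pm1$. If it is not, then $u$ has degree $6$ in $H'$. So $u$ is tame
in every case. As for $z$, we have $\beta(z)=\pm1$ in the second case of
\eqref{eq:root} and $\beta(z)=0$ in the third.

Hence the preorientation extends to a $\beta$-orientation of $H'$. Replace each
edge $a_vb_v$ by the path $a_vvb_v$, directed in the same way, and restore the
edges of $R$. This gives a modulo $3$-orientation of $G_1$ that agrees with the
orientation of $G/X$ on $\delta(X)$. Together they form a modulo
$3$-orientation of $G$, a contradiction.\qed

\section{Proof of the Selection Theorem}\label{sec:selection}

We choose the two ends of the new edges in two stages. The first is a variant
of Edmonds' uncrossing proof of polymatroid intersection (see
\cite{Schrijver}). The second is the trimming of directed hyperedges used by
Frank, Kir\'aly, and Kir\'aly \cite{FKK}. The additional point in both stages
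is that two constrained sets may intersect in a single exempt vertex, which
carries no constraint.

We may assume $t\ge1$. Fix $r\in N_1$, and let $\F$ be the family of nonempty
subsets of $V(H)\setminus\{r\}$ other than single exempt vertices. For every
relevant set, either it or its complement lies in $\F$. Every member of $\F$ is
relevant, except for $V(H)\setminus\{r\}$ when $r$ is exempt. The union of two
members of $\F$ lies in $\F$.

\begin{claim}\label{cl:heads}
There are vertices $h_i\in N_i$ such that
\[
 d_H(A)+|\{i:h_i\in A,\ N_i\not\subseteq A\}|\ge6
 \qquad\text{for all }A\in\F .
\]
\end{claim}

\begin{claimproof}
Take variables $y_{iu}\ge0$ for $u\in N_i\setminus\{r\}$, subject to
$\sum_u y_{iu}=1$ for each $i$. Put $m(u)=\sum_i y_{iu}$ and
$c(A)=|\{i:N_i\subseteq A\}|$, and define
\[
 \rho(A)=d_H(A)+\sum_{i:\,N_i\not\subseteq A}\ \sum_{u\in A\cap N_i}y_{iu}
        =d_H(A)+\sum_{u\in A}m(u)-c(A)
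\]
for $A\subseteq V(H)\setminus\{r\}$. Since $c$ is supermodular, $\rho$ is
submodular. Let $P$ be the polytope of all such $y$ with $\rho(A)\ge6$ for
every $A\in\F$. It suffices to find an integral point of $P$.

The point $y_{iu}=1/|N_i\setminus\{r\}|$ lies in $P$. For relevant sets this
follows from \eqref{eq:fractional}, and if $r$ is exempt then
$\rho(V(H)\setminus\{r\})=5+1$. So $P$ has an extreme point $y$. Let $W$ be the
set of vertices $u$ for which some $y_{iu}$ is not an integer. Call $A\in\F$
\emph{tight} if $\rho(A)=6$.

Let $A$ and $B$ be tight sets with a common vertex $x\in W$. We show that
$A\cap B\in\F$. If not, then $A\cap B=\{x\}$ and $x$ is exempt. As $x\in W$, it
has degree $5$ and lies in exactly one $N_i$, and $0<m(x)<1$. The sets
$A\setminus\{x\}$ and $B\setminus\{x\}$ are disjoint, so we may assume that at
most two edges join $x$ to $A'=A\setminus\{x\}$. Then $d_H(A')\le d_H(A)-1$ and
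$c(A')\ge c(A)-1$, whence
\[
 \rho(A')\le\rho(A)-m(x)<6 .
\]
Thus $A'\notin\F$. As $A\ne\{x\}$, we get $A=\{x,x'\}$ with $x'$ exempt. If
$x'$ lies in no $N_i$, then $\rho(A)=d_H(A)+m(x)$ is not an integer. Otherwise
$x'$ has degree $5$, and $\rho(A)\ge5+5-4+m(x)>6$. Both contradict $\rho(A)=6$.

So $A\cap B\in\F$, and by submodularity $A\cap B$ and $A\cup B$ are tight. The
family $\mathcal T=\{A\cap W:A\text{ tight}\}$ is therefore closed under the
union and intersection of intersecting members. It follows that the incidence
vectors of a maximal laminar subfamily $\mathcal L$ span those of $\mathcal T$.
Indeed, otherwise take $Y\in\mathcal T$ outside the span that properly overlaps
the fewest members of $\mathcal L$, and let $Z$ be one of them. Then one of
$Y\cap Z$ and $Y\cup Z$ is outside the span and properly overlaps fewer
members.

Fix the integral coordinates of $y$. Since $y$ is extreme, the remaining
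coordinates are the unique solution of the equations $\sum_u y_{iu}=1$ together
with one equation $\rho(A)=6$ for each member $A\cap W$ of $\mathcal L$. This
system has an integral right side. Its matrix is the incidence matrix of the
union of two laminar families, and so is totally unimodular
\cite[Theorem~41.11]{Schrijver}. Hence $y$ is integral.
\end{claimproof}

Now choose sets $M_i$ with $h_i\in M_i\subseteq N_i$ and $|M_i|\ge2$ such that
\[
 \sigma(A):=d_H(A)+|\{i:h_i\in A,\ M_i\not\subseteq A\}|\ge6
 \qquad\text{for all }A\in\F,
\]
and, subject to this, $\sum_i|M_i|$ is minimum. Such sets exist by
Claim~\ref{cl:heads}. The contribution of each index $i$ to $\sigma$ is a
submodular function of $A$.

Suppose that some $M_i$ contains two distinct vertices $u,u'$ other than $h_i$.
Neither can be removed from $M_i$. So there are $A,B\in\F$ with
$\sigma(A)=\sigma(B)=6$, $M_i\setminus A=\{u\}$, and $M_i\setminus B=\{u'\}$.
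We have $\sigma(A\cup B)\ge6$. The set $A\cap B$ contains $h_i$. Either it lies
in $\F$, or it equals $\{h_i\}$ with $h_i$ exempt, in which case
$\sigma(A\cap B)=5+1$. So $\sigma(A\cap B)\ge6$ as well. The index $i$
contributes $1$ to each of $\sigma(A)$, $\sigma(B)$, and $\sigma(A\cap B)$, and
$0$ to $\sigma(A\cup B)$. Therefore
\[
 12=\sigma(A)+\sigma(B)\ge\sigma(A\cap B)+\sigma(A\cup B)+1\ge13,
\]
a contradiction.

Thus every $M_i$ has exactly two elements. After we add an edge joining them
for each $i$, every $A\in\F$ has degree at least $\sigma(A)\ge6$. Hence so does
every relevant set.\qed

\section{Proof of Theorem \ref{thm:boundary}}\label{sec:boundary}

Let $(G,\beta)$ be a counterexample with the fewest vertices. Then $G$ is
simple. It is also $2$-connected, since each block is a contraction of $G$ and
orientations of the blocks combine. So $\delta(u)$ is an edge-cut for every
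vertex $u$. By Theorem~\ref{thm:ltwz}, $G$ has a $5$-cut. We may thus choose an
inclusion-minimal set $X\subsetneq V(G)$ with $|X|\ge2$ and $d(X)\le7$. A
$\beta$-orientation of $G/X$ induces a valid preorientation at the contracted
vertex $z$ of $G_1=G/(V(G)\setminus X)$. It suffices to extend this
preorientation.

Call a $5$-vertex $v$ \emph{neutral} if $\beta(v)=0$. For each neutral vertex
$v\in X$ adjacent to $z$, reverse one preoriented edge $vz$, and change the
boundary at $v$ and $z$ by the resulting change in imbalance. This gives an
equivalent extension problem, in which the boundary at $v$ is nonzero. Let $T$
be the set of neutral vertices in $X$ not adjacent to $z$, and put
$U=X\setminus T$. Every vertex of $U$ is now tame and has degree at least $5$.
The hypothesis of the theorem will be applied only to the cuts $\delta(v)$ with
$v\in T$, which are neutral for the original boundary.

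\begin{claim}\label{cl:private}
The set $T$ is independent. A vertex $u\in U$ with at least two neighbors in
$T$ is incident with at least six edges that have no end in $T$.
\end{claim}

\begin{claimproof}
If $v,w\in T$ are adjacent, then the $8$-cut $\delta(\{v,w\})$ violates the
hypothesis. Let $u\in U$ have distinct neighbors $v,w\in T$. If $d(u)=5$, then
$\delta(\{u,v\})$ is an $8$-cut that meets $\delta(v)$ and $\delta(w)$ and has
only three edges outside them, again violating the hypothesis. So $d(u)\ge6$,
and the hypothesis applies to $\delta(u)$.
\end{claimproof}

When we orient an edge and delete it, we subtract its contribution from the
boundary at its ends. Let $v\in T$ and let $u$ be a neighbor of $v$. Call a
direction of $uv$ \emph{safe} if $u$ remains tame after this one edge is so
directed and deleted. At least one direction is safe. If $d(u)\ge7$, both are.
If $d(u)=6$, one of the two new boundary values is nonzero. If $d(u)=5$, the
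boundary at $u$ is nonzero, so one of the two new values is zero.

By the pigeonhole principle, three edges at $v$ can be directed safely either
all toward $v$ or all away from $v$. Direct them in this way and delete them.
Replace the other two edges $va_v$ and $vb_v$ by a new edge $a_vb_v$, and
delete $v$. Doing this for every $v\in T$ gives a graph $H'$ on $U\cup\{z\}$
with a boundary $\beta'$. An extension of the preorientation to a
$\beta'$-orientation of $H'$ yields the required extension in $G_1$.

Every vertex of $U$ is tame in $H'$. This holds by construction if it has at
most one neighbor in $T$, and by Claim~\ref{cl:private} otherwise.

\begin{claim}\label{cl:six}
If $A\subsetneq U$ and $|A|\ge2$, then $d_{H'}(A)\ge6$.
\end{claim}

\begin{claimproof}
Let $A^*$ consist of $A$ and the vertices of $T$ with at least three neighbors
in $A$. Each vertex of $T$ is incident with at most two edges of $\delta(A^*)$,
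and $d(A^*)\ge8$ by the minimality of $X$. Say that an edge \emph{survives} if
it has no end in $T$. It is enough to show that six edges of $\delta(A^*)$
survive.

Let $\delta(B)$ be an edge-cut contained in $\delta(A^*)$, where
$B\subseteq X$. If at most one vertex of $T$ is incident with $\delta(B)$, then
at least $d(B)-2$ of its edges survive. Otherwise $B\ne X$, and $d(B)\ge6$ by
the minimality of $X$ and Claim~\ref{cl:private}. In this case six edges
survive by hypothesis. So we are done if $\delta(A^*)$ is an edge-cut. If it is
not, it contains two disjoint edge-cuts, each with at least three surviving
edges.
\end{claimproof}

Thus every nonempty proper subset of $U$ is tame in $H'$. Moreover
$d_{H'}(z)=d(X)\in\{5,6,7\}$, so $H'$ is connected. Suppose that the
preorientation does not extend. By Theorem~\ref{thm:seven}, $U$ has a partition
into at least two parts, all of degree $4$ except for at most one of degree
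$5$. By Claim~\ref{cl:six}, these parts are single vertices. But two vertices
of $U$ have degree at least $5$ in $H'$: take $a_v$ and $b_v$ for any $v\in T$,
or any two vertices of $X$ if $T=\varnothing$. This contradiction completes the
proof.\qed

\section{Remarks}\label{sec:remarks}

Our results fall short of Conjecture~\ref{conj:tutte}. Each vertex of degree
$5$ is removed at the expense of neighbors that can spare an edge, so the
method says nothing about modulo $3$-orientations of simple $5$-regular graphs.
We have not tried to optimize the number $31$.

Theorem~\ref{thm:distant} has no analogue for $3$-cuts. As noted in
\cite{LiLi}, the graph obtained from $K_{3,t}$ by joining two vertices of
degree $t$ is $3$-edge-connected, has no edge-cut of size from $4$ to $t-1$,
and has no nowhere-zero $3$-flow. A $3$-vertex has no spare pair of edges to
which the Selection Theorem could be applied.

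The natural next step is to remove condition (i) of Theorem~\ref{thm:main}.

\begin{problem}\label{prob}
Is there a constant $k$ such that a $4$-edge-connected graph has a nowhere-zero
$3$-flow whenever no edge-cut of size from $6$ to $k$ meets two distinct
$5$-cuts?
\end{problem}

The difficulty in Problem~\ref{prob} lies in large edge-cuts in which many
edges belong to $5$-cuts. This is shown by the following short consequence of
the work of Jafari \cite{Jafari} and Naserasr \cite{Naserasr}.

\begin{proposition}
Let $G$ be $4$-edge-connected. If every edge-cut $F$ has at most $(5|F|+70)/12$
edges that lie in $5$-cuts, then $G$ has a nowhere-zero $3$-flow.
\end{proposition}

\begin{proof}
The general boundary theorem of \cite{Naserasr}, with all edges negative,
states the following. If every set of odd degree in a connected graph has
degree at least $q\ge2$, then the edges can be oriented and given real values
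of absolute value less than $1/q$ so that the net outflow at each vertex $v$ is
$d(v)/2$ modulo $1$.

Replace each ordinary edge of $G$ by five parallel edges, and each other edge
by seven. Parities are unchanged, and the theorem applies with $q=35$. Let
$b(v)$ be six times the net outflow at $v$. Then $b(v)\equiv3d_G(v)\pmod6$. If
$\delta(S)$ is an edge-cut of $G$ with $d$ edges, $s$ of which lie in $5$-cuts,
then
\[
 |b(S)|<\frac6{35}(5d+2s)\le d+2 .
\]
Since $b(S)\equiv d\pmod2$, we get $|b(S)|\le d_G(S)$. The same inequality
follows for every vertex set, by passing to its components and then to the
components of their complements. By Hakimi's theorem \cite{Hakimi}, these
inequalities and the parity condition give an orientation of $G$ with imbalance
$b(v)$ at each vertex $v$. It is a modulo $3$-orientation.
\end{proof}

We also do not know whether the hypothesis of Theorem~\ref{thm:boundary} can be
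restricted to edge-cuts of bounded size. For a general boundary the safe
directions may determine the pair $a_v,b_v$, which leaves no freedom for the
Selection Theorem.

\end{document}
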